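# A sharp threshold for fast-forwarding the dynamics of atomic ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the evolution of atomic ensembles can be compiled into an efficient circuit of Cartan form $Ke^{-iht}K^\dagger$. We consider a fixed number of ensembles of at most $N$ atoms, coupled to a register of fixed dimension by any Hamiltonian of fixed degree in the collective spins. Let $\nu$ be the number of ensembles minus the number of conserved magnetizations. For $\nu\le1$ we construct such a circuit with $\mathrm{poly}(\log N,\log t,\log(1/\varepsilon))$ one- and two-qubit gates, where $\varepsilon$ is the error and $h$ is a sum of single-qubit Pauli $Z$ operators. No closed form for the spectrum is needed. This covers every single-ensemble Hamiltonian, the two-ensemble exchange interaction, and all its magnetization-conserving deformations. For $\nu=2$ we prove that the dynamics is PSPACE-hard, already for a qudit coupled linearly to two ensembles. The threshold is therefore sharp unless BQP = PSPACE.

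## I. Introduction

A quantum computer can follow the evolution of a many-body system at a cost that grows about linearly with the simulated time [1–3]. Product formulas with nearly linear cost are now also available [4]. For atomic ensembles this dependence is expensive. The state of two symmetric ensembles of $N$ atoms fits in $O(\log N)$ qubits, but their exchange Hamiltonian has norm of order $N^2$.

Cartan decomposition avoids the growth with time by writing the evolution as $Ke^{-iht}K^\dagger$, with $K$ fixed and $h$ a sum of commuting terms [5,6]. Chaudhary and Byrnes [7] recently applied this idea to ensembles and reported a fixed-depth circuit with zero error for

$$H_{\rm ex}=S_1^xS_2^x+S_1^yS_2^y. \tag{1}$$

Their abelian factor is generated by $H_{\rm ex}$ itself, and its exponential is counted as one gate. The cost in elementary gates is thus left undetermined. They also propose extending the method to more ensembles.

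Gu, Somma and Şahinoğlu [8] fast-forward permutation-invariant Hamiltonians to exponentially long times with $\mathrm{poly}(N)$ gates. Lutz, Trivedi and Cirac [9] use logarithmic space, with time polynomial in $N$ and $t$. Circuits polylogarithmic in $N$ are known for Hamiltonians linear in the spins [10] and for several classical orthogonal-polynomial transforms [11,12], where the spectrum has a closed form. On the negative side, Atia and Aharonov [13] showed that fast-forwarding all sparse Hamiltonians would imply BQP = PSPACE. PSPACE-hardness is also known for bosonic models with a growing number of modes [14].

In this work we show that one integer, the number $\nu$ of collective variables left after the conserved magnetizations are fixed, separates the efficient classes from the hard ones. For $\nu\le1$ we obtain Cartan-form circuits polylogarithmic in atom number, time and inverse error together. The main step is a classical algorithm for the Green's function of an exponentially large matrix of any fixed bandwidth, valid through arbitrary turning points. For $\nu=2$ we prove PSPACE-hardness with only two large spins.

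Section II defines the model and states the theorems. Section III constructs the circuit, and Sec. IV proves hardness. Section V treats the implementation on individual atoms, and Sec. VI concludes. The classical algorithm is derived in the appendices.

## II. Theoretical Elements

### A. Spin Hamiltonian and conserved charges

Consider $\ell$ ensembles of $N_a\le N$ atoms, with collective spins $S_a^\alpha=\sum_i\sigma^\alpha_{a,i}$ and $S_a^\pm=S_a^x\pm iS_a^y$. On the Dicke states $|k_a\rangle$, $0\le k_a\le N_a$,

$$S_a^z|k_a\rangle=(2k_a-N_a)|k_a\rangle,\qquad S_a^+|k_a\rangle=2\sqrt{(k_a+1)(N_a-k_a)}\,|k_a+1\rangle. \tag{2}$$

We add a register with levels $r=0,\dots,R-1$, where $R=1$ means no register. The Hamiltonian is any Hermitian operator

$$H=\sum_\mu M_\mu\otimes\mathcal S_\mu . \tag{3}$$

Each $\mathcal S_\mu$ is a product of at most $q$ collective spin operators. Each $M_\mu$ is an $R\times R$ matrix over the Gaussian rationals $\mathbb Q(i)$.

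Suppose that, for all atom numbers, $H$ commutes with $c$ charges

$$Q_i=\sum_a w_{ia}k_a+D_i .$$

Here $(w_{ia})$ is an integer matrix of rank $c$, and the $D_i$ are integer diagonal matrices on the register. We define $\nu=\ell-c$.

The numbers $\ell,R,q$ and the charges are fixed throughout. The size parameter $n$ is the total binary length of the $N_a$, the $M_\mu$, and integer upper bounds on $t_{\max}$ and $1/\varepsilon$. Exponents in $\mathrm{poly}(n)$ may depend on the fixed data.

### B. Circuits of Cartan form

The Dicke labels are stored in binary. We seek a circuit $K$, independent of $t$, such that

$$\big\|Ke^{-iht}K^\dagger|\psi\rangle|0\rangle-\big(e^{-iHt}|\psi\rangle\big)|0\rangle\big\|\le\varepsilon,\qquad h=\sum_j\theta_jZ_j, \tag{4}$$

for every unit vector $\psi$ and all $|t|\le t_{\max}$. Here $|0\rangle$ is the initial state of the ancillas, and the $Z_j$ act on distinct ancilla qubits. Time then enters through a single layer of one-qubit rotations.

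**Theorem 1.** *Let $\nu\le1$. A classical algorithm running in time $\mathrm{poly}(n)$ outputs numbers $\theta_j$ and a circuit $K$ of one- and two-qubit gates that satisfy Eq. (4).*

**Theorem 2.** *There is a constant $R$ for which the following problem is PSPACE-hard. The input consists of $N$ and $t$ in binary, a basis state $|r,k_1,k_2\rangle$, a set of register levels, and a Hamiltonian*

$$H=M_0+\sum_{a=1}^{2}\sum_{\alpha=x,y,z}M_{a\alpha}\otimes S_a^\alpha \tag{5}$$

*on two ensembles of $N$ atoms. The task is to decide whether the probability of finding the register in that set at time $t$ is at least $2/3$ or at most $1/3$.*

Adding idle ensembles extends Theorem 2 to every $\ell$ and $c$ with $\ell-c\ge2$. A version of Theorem 1 for any $\nu\ge2$, in any circuit form, would therefore give BQP = PSPACE.

## III. Cartan-Form Circuits in the Symmetric Subspace

We first reduce $H$ to a band matrix. We then implement its Cayley transform and use that to measure the energy with exponential precision. Passing from such a measurement to fast-forwarding is the argument of Ref. [13].

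### A. Reduction to a band matrix

We may take $\nu=1$, by ignoring one charge if necessary. The integer kernel of $(w_{ia})$ is generated by a primitive vector $v$. Choose an integer linear form $f$ with $f(v)=1$.

A basis state is determined by its charges $Q$, the integer $j=f(k)$, and $r$. This relabeling is reversible arithmetic, which we include in $K^\dagger$. For fixed $Q$ and $r$, the physical states are $k=k^{(Q,r)}+jv$, with $j$ in an interval that may be empty.

Each term of $H$ changes $j$ by at most a constant $g\ge1$. Shift $j$ to be nonnegative, and group $g$ consecutive values of $j$, together with the register, into one site $x$. Pad with uncoupled states so that the block size $b=O(1)$ and the number of sites $L=O(N)$ are powers of two. Each charge sector is then a block tridiagonal matrix,

$$(Ju)_x=B(x-1)^\dagger u_{x-1}+A(x)u_x+B(x)u_{x+1},\qquad u_{-1}=u_L=0 . \tag{6}$$

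Call $J$ *piecewise polynomial* if $A$ and $B$ are specified by a list of integer breakpoints and, between them, polynomials over $\mathbb Q(i)$.

By Eq. (2), each entry of $J$ is a sum of $O(1)$ terms. Each term vanishes outside an interval of $x$. On that interval it is a polynomial times $O(1)$ square roots of affine functions of $x$ with values in $[1,N]$. On a dyadic range $2^i\le y<2^{i+1}$, the Taylor series of $\sqrt y$ about the midpoint converges with ratio $1/3$.

We can therefore approximate the sector to operator-norm error $\varepsilon/(4t_{\max})$ by a piecewise polynomial matrix with $O(\log N)$ pieces and degree $\mathrm{poly}(n)$. Hermiticity is preserved by approximating the real diagonal and the upper triangle. This changes the evolution by at most $\varepsilon/4$.

From now on $J$ denotes this approximation. Its description is computed from $Q$ in polynomial time, and all operations below are controlled on $Q$.

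### B. Example: Two-ensemble exchange

The Hamiltonian (1) conserves $k_1+k_2$, so $\nu=1$. Its nonzero elements are

$$\langle k_1+1,k_2-1|H_{\rm ex}|k_1,k_2\rangle=2\sqrt{(k_1+1)(N-k_1)k_2(N-k_2+1)}$$

and their transposes. This is the simplest case, $b=1$.

Larger blocks arise on adding pair exchange $(S_1^+S_2^-)^2+\text{h.c.}$, or a central qudit that trades excitations with both ensembles. They also arise for one ensemble with an anisotropic interaction in a tilted field. Theorem 1 covers all of these, and only the piecewise polynomial form of $J$ is used below.

### C. Circuit for the Cayley transform

Let $z=E+i\eta\in\mathbb Q(i)$ with $\eta>0$, and put $G=(J-z)^{-1}$. The classical input to the circuit is the following result, proved in Appendices A and B.

**Lemma 1.** *Fix $b$. Given a piecewise polynomial $J$, the number $z$, and sites $x,x'$, the block $G(x,x')$ can be computed to error $2^{-p}$ in time polynomial in $p$ and the input length.*

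Partial norms follow from it. Let $u=G\varphi$, where $\varphi$ is supported on at most two sites. Multiply $(J-z)u=\varphi$ by $u_x^\dagger$, sum over $s\le x<e$, and take imaginary parts. The interior hopping terms cancel, leaving

$$\eta\sum_{s\le x<e}\|u_x\|^2=\mathrm{Im}\Big[u_{e-1}^\dagger B(e-1)u_e+u_s^\dagger B(s-1)^\dagger u_{s-1}-\sum_{s\le x<e}u_x^\dagger\varphi_x\Big]. \tag{7}$$

The right side involves only $O(1)$ blocks of $G$.

**Lemma 2.** *The unitary $\mathcal C(J)=(J-\bar z)(J-z)^{-1}$ can be implemented to error $2^{-p}$ by a circuit of size polynomial in $p$ and the input length. The same holds for its controlled version, with $z$ and the description of $J$ read from control registers.*

*Proof.* Consider first a rank-one update $J'=J+\tau|\varphi\rangle\langle\varphi|$, with $\tau$ real. Put $u=G\varphi$ and $\mu=\varphi^\dagger G\varphi$. The resolvent identity gives

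$$G'=G-\frac{\tau\,G\varphi\varphi^\dagger G}{1+\tau\mu}.$$

We also have $\mathcal C(J)=1+2i\eta G$, $G\,\mathcal C(J)^\dagger=G^\dagger$ and $\mathrm{Im}\,\mu=\eta\|u\|^2$. Hence

$$\mathcal C(J')\,\mathcal C(J)^\dagger=1+(\omega-1)|\hat u\rangle\langle\hat u|,\qquad \hat u=\frac{u}{\|u\|},\quad \omega=\frac{1+\tau\bar\mu}{1+\tau\mu}. \tag{8}$$

We now build $J$ from the zero matrix by such updates, in the order of Cuppen's divide-and-conquer method [15]. For a basis vector $y$ and a vector $a$ orthogonal to it,

$$|a\rangle\langle y|+|y\rangle\langle a|=\tfrac12|a+y\rangle\langle a+y|-\tfrac12|a-y\rangle\langle a-y| .$$

Thus each $A(x)$ is a sum of $b^2$ rank-one terms, and each bond is a sum of $2b$ such terms. In all of them $\|\varphi\|\ge1$.

Insert the on-site terms first. Then, for dyadic intervals of length $2,4,\dots,L$, insert the middle bond of each interval. Updates in disjoint intervals are made simultaneously.

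Consequently $\mathcal C(J)$ equals $\mathcal C(0)=\bar z/z$ times a product of $b^2+2b\log_2L$ layers. Each layer is a direct sum of operators (8) over dyadic intervals. On each interval the current matrix differs from the restriction of $J$ in $O(1)$ blocks, so Lemma 1 and Eq. (7) apply to it.

To implement a layer, read the interval from the high bits of $x$. On the remaining qubits, undo a preparation of $\hat u$, multiply the all-zero state by $\omega$, and prepare $\hat u$ again. We prepare $\hat u$ by the conditional rotations of Zalka and of Grover and Rudolph [16]. Their angles come from Eq. (7) and from single entries of $u$. They are computed reversibly [17] and then uncomputed.

It remains to check the precision. On an interval with current matrix $J$,

$$\|u\|\ge\|J-z\|^{-1},\qquad |1+\tau\mu|^{-1}=|1-\tau\varphi^\dagger G'\varphi|\le1+|\tau|\,\|\varphi\|^2/\eta .$$

All divisions therefore lose only polynomially many bits. If the weights and entries of $\hat u$ have absolute error $\delta$, each level of conditional rotations, and the final phase step, has error $O(\sqrt{bL\delta})$. A polynomial number of bits suffices. ∎

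### D. The unitary $K$ and its error

Choose a rational $\Gamma=2^{\mathrm{poly}(n)}$ that bounds $\|J\|$ in every sector. Set

$$\eta_j=\Gamma(3/4)^j,\qquad E_0=0,\qquad E_{j+1}=E_j+s_j\eta_j/4 .$$

Round $j$ computes the sign $s_j=\pm1$ into a fresh qubit. It performs several Hadamard tests for the imaginary part of $\mathcal C(J)$ at $z=E_j+i\eta_j$, and takes the majority. No measurement is made. We let $K^\dagger$ consist of the relabeling followed by rounds $0,\dots,M-1$, and set $h=\sum_j(\eta_j/4)Z_j$. The eigenvalue of $h$ is then $E_M$.

*Proof of Theorem 1.* Suppose first that the Cayley transforms are exact. Take an eigenvector $\psi_\lambda$ of $J$ with eigenvalue $\lambda$. Assume $|\lambda-E_j|\le\eta_j$, which holds for $j=0$, and put $y=(\lambda-E_j)/\eta_j$.

The Cayley eigenvalue is $(y+i)/(y-i)$, with imaginary part $2y/(1+y^2)$. If $|y|\le1/2$, either sign gives $|\lambda-E_{j+1}|\le\eta_{j+1}$. If $|y|>1/2$, the choice $s_j=\mathrm{sgn}\,y$ does so, and each test returns that sign with probability at least $9/10$.

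With $O(\log(M/\delta))$ tests per round, $|\lambda-E_M|\le\eta_M$ holds with probability at least $1-\delta$. All rounds commute with $J$, so they map $\psi_\lambda\otimes|0\rangle$ to $\psi_\lambda\otimes\chi_\lambda$, where

$$\|(e^{-iht}-e^{-i\lambda t})\chi_\lambda\|\le\eta_M|t|+2\sqrt\delta . \tag{9}$$

The error vectors of orthogonal eigenvectors are orthogonal, so the same bound holds for every superposition.

Choose $M=O(\log(\Gamma t_{\max}/\varepsilon))$ and $\delta=(\varepsilon/8)^2$, so that each term in Eq. (9) is at most $\varepsilon/4$. Lemma 2 implements all the Cayley transforms in $K$ and $K^\dagger$ with total error $\varepsilon/4$. Adding the error from Sec. III A gives Eq. (4). ∎

## IV. Scaling with the Number of Ensembles

We now prove Theorem 2. Two Dicke labels serve as the counters of a reversible counter machine [18]. The Hamiltonian moves a particle along the history of this machine, as in Feynman's clock construction [19].

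### A. A reversible walk on two counters

Fix a one-tape Turing machine that decides a PSPACE-complete language in linear space. Use a cyclic tape of $n+1$ cells with alphabet $\{0,\dots,d-1\}$; in this section $n$ is linear in the length of the machine's input. We may assume that each non-halting state either rewrites the scanned symbol, or shifts the head without reading.

Write a configuration as $(\sigma,s,\xi)$. Here $\sigma$ is the state, $s$ is the scanned symbol, and $0\le\xi<d^n$ encodes the other cells. With $P=d^{n-1}$, a right shift is the bijection

$$(s,\ \xi=s'+dy)\longmapsto(s',\ y+Ps). \tag{10}$$

Join each non-halting configuration to its successor. The component of the initial configuration is a finite tree containing exactly one halting configuration.

We traverse this tree by the Euler tour of Lange, McKenzie and Tapp [20]. A configuration has one *port* for its outgoing rule and one for each rule that can lead into it. At a halting configuration, an exit port replaces the outgoing one. The list of ports depends only on $(\sigma,s)$, and we fix a cyclic order on it. The tour always leaves by the port following the one through which it arrived. It enters at the exit port, passes through every port of the tree, and leaves at the exit port.

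We realize the tour in a directed graph with vertices $(r,X,Y)$, where $r$ is one of a fixed number of control states and $X,Y\in\mathbb Z$. A control state has one of three types:

- An *unconditional* state is present for all $X,Y$.
- An *equality* state is present only when a specified counter has a specified value.
- An *inequality* state is present only when a specified counter avoids a specified set of at most $d$ values.

Each of a fixed list of rules takes $r$ to $r'$ and changes at most one counter by $\pm1$. It gives an edge whenever both endpoints are present.

A loop "from $\mathcal A$, repeat a step until $\mathcal B$" is built around one unconditional junction. The junction is entered through one equality state for each value in $\mathcal A$, or through an inequality state excluding $\mathcal A$. It is left in the same way, according to $\mathcal B$. These rules leave the counters unchanged. The repeated step is a chain of unit moves from the outgoing inequality state to the incoming one.

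The alternatives at a junction are mutually exclusive, so every vertex has at most one predecessor and at most one successor. The loop runs correctly provided $\mathcal A$ fails after every repetition.

At a port, we store $(\sigma,s)$ and the port in the control state, with $(X,Y)=(\xi,0)$. Rewriting and changing ports affect only the control state. The shift (10) consists of four loops:

1. From $Y=0$, repeat $Y\to Y+1$ until $Y=sP$.
2. From $Y\in\{0,P,\dots,(d-1)P\}$, repeat $(X,Y)\to(X-d,Y+1)$ until $X\in\{0,\dots,d-1\}$.
3. From $X=s'$, repeat $X\to X-1$ until $X=0$.
4. From $X=0$, repeat $(X,Y)\to(X+1,Y-1)$ until $Y=0$.

Loop 1 has a separate copy for each $s$, and loops 3 and 4 have one for each $s'$. Loop 2 is shared: its entry state corresponds to $s$ and its exit state to $s'$. It runs $y<P$ times, so $Y$ does not meet another multiple of $P$. The result is $(X,Y)=(y+Ps,0)$, as required.

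Reversing all arrows gives the inverse shift. We use a separate copy for each shift rule and each direction of traversal.

Finally, attach two infinite tails to each exit port. The outgoing tail is the loop "from $Y=0$, repeat $Y\to Y+1$" with no exit, and the incoming tail is its reversal. Their control states record whether the halting state accepts.

The component of the initial vertex is now a two-sided infinite path. All but $\mathcal L=O(d^{2n})$ of its vertices lie on the two tails, because elsewhere both counters lie in $[0,d^n]$.

### B. Evolution along the path

Let $\mathsf A$ be the adjacency operator of the undirected graph. Number the vertices of the path by $j\in\mathbb Z$, with the initial vertex at $j=0$. Under $e^{-i\mathsf At}$, the amplitude at $j$ has modulus $|\mathsf J_{|j|}(2t)|$, where $\mathsf J$ is the Bessel function.

Landau's bound [21] states that $|\mathsf J_j(x)|\le0.79\,x^{-1/3}$ for all $j\ge0$ and $x>0$. At an integer time $t=O(\mathcal L^{3/2})$, the tails therefore carry probability at least $0.9$. The accepting control states have probability at least $0.9$ if the machine accepts, and zero otherwise. We also use the identity $\langle j^2\rangle=2t^2$.

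### C. Realization with collective spins

We need a standard strong-coupling estimate (compare Ref. [22]), and include its proof.

**Lemma 3.** *Let $H_0$ and $W$ be Hermitian. Suppose that every nonzero eigenvalue of $H_0$ has modulus at least one, and let $\Pi$ project onto its kernel. Then, for $\Lambda,t>0$,*

$$\|(e^{-i(\Lambda H_0+W)t}-e^{-i\Pi W\Pi t})\Pi\|\le2\|W\|(1+\|W\|t)/\Lambda .$$

*Proof.* Put $F=H_0^{+}W\Pi/\Lambda$, where $H_0^+$ is the pseudoinverse. Then $\|F\|\le\|W\|/\Lambda$ and

$$(\Lambda H_0+W)(\Pi-F)-(\Pi-F)\Pi W\Pi=F\,\Pi W\Pi-WF .$$

By Duhamel's formula, $\Pi-F$ intertwines the two evolutions up to error $2\|W\|^2t/\Lambda$. Removing $F$ costs at most $2\|W\|/\Lambda$. ∎

Take $N$ even and identify $X=S_1^z/2$ and $Y=S_2^z/2$. Define

$$H=\Lambda H_2+gH_1+H_{\rm hop}$$

from the following terms, where $\Xi$ denotes the counter being tested.

- Each rule contributes $|r'\rangle\langle r|\otimes O+\text{h.c.}$ to $H_{\rm hop}$. The operator $O$ is $1$ or $S_a^\pm/N$, according to the move.
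- An equality state $r$ with value $\kappa$ contributes $|r\rangle\langle r|\otimes(\Xi-\kappa)$ to $H_2$.
- An inequality state $r$ receives a new register level $r_\kappa$ for each excluded value $\kappa$. This level contributes $|r_\kappa\rangle\langle r_\kappa|\otimes(\Xi-\kappa)$ to $H_2$, and $|r\rangle\langle r_\kappa|+\text{h.c.}$ to $H_1$.

This Hamiltonian has the form (5) with constant $R$, and $\|H_1\|,\|H_{\rm hop}\|=O(1)$.

The operator $H_2$ is diagonal with integer entries. Lemma 3 confines the motion to its kernel, with error $O(g^2t/\Lambda)$. This enforces the equality conditions and retains $r_\kappa$ only where $\Xi=\kappa$.

On that kernel, $H_1$ is a direct sum of zeros and Pauli $X$ blocks. The blocks pair $r$ with $r_\kappa$ exactly at the excluded values. A second use of Lemma 3 removes these pairs, with error $O(t/g)$. What remains is the compression $\mathsf A_N$ of $H_{\rm hop}$ to the vertices of the graph with $|X|,|Y|\le N/2$.

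Extend $\mathsf A_N$ by zero to the other vertices. By Eq. (2), every edge has weight $1+O((|X|+|Y|+1)/N)$. Along the path, $|X|+|Y|\le d^n+|j|$. Duhamel's formula and the second moment of $j$ show that replacing $\mathsf A$ by $\mathsf A_N$ changes the evolved state by $O(t(d^n+t)/N)$.

For a sufficiently large constant $C$, choose

$$g=Ct,\qquad\Lambda=Cg^2t,\qquad N=2Ct(d^n+t).$$

The total state error is then at most $0.1$, and all these numbers have $O(n)$ bits. The acceptance probability is at least $0.7$ if the machine accepts, and at most $0.01$ otherwise. This proves Theorem 2. ∎

**Corollary 1.** *The problem remains PSPACE-hard for three ensembles of equal size, with no register and with a Hamiltonian of fixed degree. The readout is then the Dicke label of the third ensemble.*

*Proof.* Use the lowest $R$ Dicke levels of the third ensemble as the register. Let $\pi_j$ be the Lagrange polynomials on $\{0,\dots,R-1\}$. For $i\ge j$, the operator

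$$\frac{(S_3^+)^{i-j}\pi_j(k_3)}{\langle i|(S_3^+)^{i-j}|j\rangle}$$

compresses to $|i\rangle\langle j|$ on these levels. Substitute these operators and their adjoints in Eq. (5), rounding the denominators to $O(n)$ bits. The result has norm $2^{O(n)}$. Add $\Lambda'\prod_{i<R}(k_3-i)$ and apply Lemma 3 with $\Lambda'=2^{O(n)}$. ∎

## V. Implementation on Individual Atoms

The construction also applies when each atom is a qubit of the processor, and the state need not be symmetric.

**Corollary 2.** *For $\nu\le1$, Eq. (4) can be achieved on the full Hilbert space of the atoms with $N\,\mathrm{polylog}(N/\varepsilon)+\mathrm{poly}(n)$ gates.*

*Proof.* The qubit Schur transform [23] extracts the total spin $s_a$ and the magnetic label of each ensemble. It consists of $N_a$ Clebsch–Gordan steps, each a rotation whose angle is computed from $O(\log N)$-bit labels. It therefore uses $N\,\mathrm{polylog}(N/\varepsilon)$ gates.

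In the spin-$s_a$ sector, the collective operators act as on a symmetric ensemble of $2s_a$ atoms. Apply Theorem 1 with these atom numbers read from the control registers, and with a common bound $\Gamma$. ∎

Every permutation-invariant qubit Hamiltonian of fixed locality has the form (3) with $\ell=1$. For these Hamiltonians, Corollary 2 reduces the $\mathrm{poly}(N)$ count of Ref. [8] to nearly linear in $N$ at times $t\le2^{\mathrm{polylog}N}$.

The table compares costs in the Dicke encoding, for coefficients of $O(\log N)$ bits.

| Method | Hamiltonians | Cost |
|---|---|---|
| Cartan circuit [7] | Eq. (1) | Uses $e^{-iH_{\rm ex}t}$ as a gate |
| Signal processing [3] | Eq. (3) | Nearly linear in $\Vert H\Vert t$ |
| Block diagonalization [8] | Permutation invariant | $\mathrm{poly}(N,\log t,\log\frac1\varepsilon)$ |
| Oscillator representation [10] | Linear in the spins | $\mathrm{poly}(\log N,\log t,\log\frac1\varepsilon)$ |
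| Theorem 1 | Eq. (3) with $\nu\le1$ | $\mathrm{poly}(\log N,\log t,\log\frac1\varepsilon)$ |

## VI. Summary and Conclusions

Every ensemble Hamiltonian with at most one free collective variable has a Cartan-form circuit of polylogarithmic size. With two free variables, even linear couplings to a qudit of fixed dimension produce PSPACE-hard dynamics. Permutation symmetry alone therefore cannot give such circuits for several ensembles, unless BQP = PSPACE.

The circuits use ancillas and have a tunable, nonzero error. Their polynomial exponent grows with the block size and has not been optimized, so we make no claim about near-term gate counts. The threshold concerns whole classes of Hamiltonians, and special models with $\nu\ge2$ can still be easy. Two ensembles with neither a register nor a conserved charge are covered by neither Theorem 1 nor the hardness constructions, and that case remains open.

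## Appendix A: Solving a difference system on an exponentially long interval

We adapt the classical method of cyclic vectors, shearing and block splitting [24]. WKB asymptotics for recurrences are treated in Ref. [25]. Here we need a bound on the running time that is uniform through all turning points.

**Lemma 4.** *Fix $m$. Let $T(x)$ be an $m\times m$ matrix of rational functions over $\mathbb Q(i)$, finite and invertible at all integers $x_-\le x<x_+$. In time polynomial in $p$ and the input length, one can divide $[x_-,x_+]$ into integer intervals $[s,e]$. For each of them one finds a rational matrix $V(x)$ and a diagonal polynomial matrix $\Phi(x)$ with the following properties. The matrix $V$ is finite and invertible at the integers of $[s,e]$, and*

$$\tilde T(x)=V(x+1)e^{\Phi(x+1)-\Phi(x)}V(x)^{-1} \tag{A1}$$

*satisfies $\|\tilde T(x)-T(x)\|\le2^{-p}$ for integers $s\le x<e$.*

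We use two observations.

First, a rational matrix function of polynomial description length has entries of polynomial bit length at the integers considered. Wherever it is finite and invertible, both it and its inverse have norm at most $2^{\rm poly}$. In particular, we may increase $p$ so that every $2^{-p}$-perturbation of $T(x)$ is invertible.

Second, a single step $[s,s+1]$ is solved exactly by $V=1+(x-s)(T(s)-1)$ and $\Phi=0$. We may therefore assume $x_+-x_->m$.

The proof is by induction on $m$.

**1. Norms.** For $F=\sum_jF_j(x-s)^j$, define the submultiplicative norm

$$\|F\|_\rho=\sum_j\|F_j\|\rho^j .$$

Let $\Pi_D$ truncate to degree $D$. For $|x-s|\le\rho/2$, the truncation error is at most $2^{-D}\|F\|_\rho$. The value of $D$ is fixed in step 7.

On polynomials of degree at most $D$, the derivative has norm $\|\partial\|\le D/\rho$. Suppose $\rho\ge4D$. The difference operator $\Delta=e^\partial-1$ then has norm at most $2D/\rho$. The operator $(e^\partial-1)/\partial$ is within $1/2$ of the identity. Composing its inverse with integration from $s$ gives a right inverse $\Sigma$ of $\Delta$, with $\|\Sigma\|\le2\rho$.

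**2. Normal form.** For $m=1$, put $\lambda=T$ and $W=1$. For $m\ge2$, take a polynomial row vector $c(x)$ and define

$$r_j(x)=c(x+j)T(x+j-1)\cdots T(x),\qquad 0\le j\le m .$$

Choose $c$ by interpolation so that, at $x=x_-$, the rows $r_0,\dots,r_{m-1}$ form the standard basis and $r_m=r_{m-1}$. Then $r_m=\sum_{j<m}\alpha_jr_j$, with rational coefficients and $\alpha_{m-1}\not\equiv0$. Set

$$\lambda(x)=\frac{\alpha_{m-1}(x-m+1)}{m},\qquad \tilde r_j=\frac{r_j}{\lambda(x)\cdots\lambda(x+j-1)},\qquad d_j=\sum_{i\le j}(-1)^{j-i}\binom ji\tilde r_i .$$

These satisfy $d_j(x+1)T(x)=\lambda(x)\,[d_j(x)+d_{j+1}(x)]$.

The coefficient of $\tilde r_{m-1}$ in $\tilde r_m$ is exactly $m$. Hence $d_m=\sum_{j=2}^m a_jd_{m-j}$ with rational $a_j$, and no $d_{m-1}$ term appears. If $W$ has rows $d_0,\dots,d_{m-1}$, then

$$W(x+1)T(x)W(x)^{-1}=\lambda(x)\,[1+C(x)]. \tag{A2}$$

Here $C$ is the *traceless* companion matrix with last row $(a_m,\dots,a_2,0)$.

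**3. Intervals.** Collect, with multiplicity, the poles of $W$ and the zeros and poles of $\lambda$, $\det W$ and the nonzero $a_j$. Let $d\ge1$ bound their number, and let $\delta(s)$ be the distance from $s$ to this set. These points can be located to unit accuracy in polynomial time [26].

We use constants $\theta\le1/2$ and $\kappa_1,\kappa_2,\kappa_3$ that depend only on $m$. They are fixed in that order by the requirements below.

Starting at $s=x_-$, choose a power of two $\rho$ between $1/4$ and $1$ times

$$\min\{\theta\delta(s)/4d,\ x_+-x_-\}.$$

If $\rho<\kappa_3D^2$, or if $\delta(s)=O(1)$, take a single step. Otherwise take the interval $[s,\min(s+\rho/2,x_+)]$. Continue from its right endpoint.

There are $O(d^2D^2)$ single steps. For each exceptional point, every dyadic range of distance contains $O(d)$ starting points of longer intervals to which that point is nearest. The total number of intervals is therefore polynomial.

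On a longer interval, $W$ and $W^{-1}$ are finite. Factoring into linear terms gives

$$\|f/f(s)-1\|_\rho\le e^{2d\rho/\delta(s)}-1\le\theta \tag{A3}$$

for $f=\lambda$ and for each nonzero $a_j$.

If $m=1$, Eq. (A3) gives $\|\log(\lambda/\lambda(s))\|_\rho\le1$. Truncating and rounding yields a polynomial $\phi$ within $O(2^{-D})$ of $\log\lambda$ on the interval. Take $V=1$ and $\Phi=\Sigma\phi$, with $D=p+\mathrm{poly}$. This proves the base case.

**4. Rescaling.** For $m\ge2$, let $\gamma$ be the least power of two that is at least $1/\rho$ and at least every $|a_j(s)|^{1/j}$. Conjugation by $\mathrm{diag}(1,\gamma,\dots,\gamma^{m-1})$ turns $C$ into $\gamma\hat C$. Here $\hat C$ is the companion matrix with coefficients $a_j/\gamma^j$. By Eq. (A3),

$$\|\hat C-\hat C(s)\|_\rho\le m\theta,\qquad\|\hat C\|_\rho\le2m+1 .$$

**5. The case $\gamma\rho<\kappa_1D$.** Divide the interval into $O(D)$ parts. Give each its own center and the radius $\rho'=\rho/(\kappa_2D)$, with length at most $\rho'/2$. Recentering does not increase the norm of $\hat C$.

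Choose $\kappa_2$ so that $2\gamma\rho'(2m+1)\le1/4$, and $\kappa_3$ so that $\rho'\ge4D$. The map

$$U\mapsto1+\gamma\,\Sigma\,\Pi_D(\hat CU)$$

is then a contraction with constant $1/4$. Its fixed point satisfies $\|U-1\|_{\rho'}\le1/3$. On the subinterval it obeys

$$[1+\gamma\hat C(x)]\,U(x)=U(x+1)\,\mathcal N(x)+O(\gamma2^{-D}), \tag{A4}$$

with $\mathcal N=1$.

**6. The case $\gamma\rho\ge\kappa_1D$.** Now $\max_j|a_j(s)/\gamma^j|$ lies in $[2^{-m},1]$. The traceless companion matrices with this property form a compact set. Each has at least two distinct eigenvalues, since otherwise it would be nilpotent and all its coefficients would vanish.

Each is therefore similar to a matrix with two diagonal blocks of disjoint spectra. For such a block matrix $C_*$, the map $Z\mapsto[C_*,Z]$ is invertible on block off-diagonal matrices. Let $\beta\ge1$ bound the norm of its inverse.

By continuity and compactness, there is a finite list of triples $(S,C_*,\beta)$ over $\mathbb Q(i)$, depending only on $m$, such that one of them satisfies

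$$\|S^{-1}\hat C(s)S-C_*\|<1/(48\beta).$$

Choose $\theta$ small enough for this list. Then $F=S^{-1}\hat CS-C_*$ obeys $\|F\|_\rho\le1/(24\beta)$.

Write subscripts ${\rm d}$ and ${\rm o}$ for the block diagonal and off-diagonal parts. For an off-diagonal polynomial $Z$ of degree at most $D$, put

$$\begin{aligned}N&=C_*+(F(1+Z))_{\rm d},\\ \Psi(Z)&=Z\,(F(1+Z))_{\rm d}-(F(1+Z))_{\rm o}+(\Delta Z)(\gamma^{-1}+N).\end{aligned}$$

Separating the two parts gives the exact identity

$$[1+\gamma(C_*+F)]\,[1+Z(x)]-[1+Z(x+1)]\,[1+\gamma N]=\gamma\big([C_*,Z]-\Psi(Z)\big). \tag{A5}$$

On the ball $\|Z\|_\rho\le1/2$, both the norm and the Lipschitz constant of $\Psi$ are at most

$$3\|F\|_\rho+\frac{2D}{\rho}\big(\gamma^{-1}+\|C_*\|+2\big).$$

This is at most $1/(4\beta)$ when $\kappa_1$ and $\kappa_3$ are large enough. The equation $[C_*,Z]=\Pi_D\Psi(Z)$ is thus solved by a contraction with constant $1/4$, which maps the ball into the ball of radius $1/4$.

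At the solution, the right side of Eq. (A5) has only terms of degree above $D$. It is therefore $O(\gamma2^{-D})$ on the interval. Equation (A4) holds with $U=S(1+Z)$ and the block diagonal rational matrix $\mathcal N=1+\gamma N$.

**7. Induction.** In both cases, $O(D)$ iterations, rounded to $O(D)$ bits in the variable $(x-s)/\rho$ or $(x-s)/\rho'$, give a polynomial $U$ over $\mathbb Q(i)$ that satisfies Eq. (A4). Both $U$ and $U^{-1}$ are $O(1)$ on the interval.

Put $V_0=W^{-1}\mathrm{diag}(1,\gamma,\dots,\gamma^{m-1})\,U$. Equations (A2) and (A4) give

$$\|T(x)-V_0(x+1)\lambda(x)\mathcal N(x)V_0(x)^{-1}\|\le2^{\mathrm{poly}-D}.$$

This polynomial is independent of $D$, because the bounds on $W^{\pm1}$, $\lambda$ and $\gamma^{\pm1}$ are. Choose $D=p+\mathrm{poly}$ to make the error at most $2^{-p-1}$. By our initial choice of $p$, the matrix $\lambda\mathcal N$ is then invertible at each step.

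Its diagonal blocks have size less than $m$. Apply the induction hypothesis to them with precision $p+\mathrm{poly}$, and take a common refinement of the resulting partitions. Let $V$ be $V_0$ times the direct sum of their matrices, and let $\Phi$ be the direct sum of their exponents. This gives Eq. (A1).

Each level makes polynomially many calls of polynomial size, and the recursion has depth at most $m$. ∎

## Appendix B: Computing the Green's function

We now prove Lemma 1.

**1. Invertible hopping.** Let $Q_0$ be a common denominator of the coefficients of $B$. Replace $B(x)$ by $B(x)+\delta$, where $\delta=2^{-j}/Q_0$ and $j\ge1$.

The eigenvalues of $Q_0B(x)$ are algebraic integers, and $-2^{-j}$ is not one. The new blocks are therefore all invertible. The change in $G$ is at most $2\delta/\eta^2$, which is negligible for a polynomial value of $j$. Set the unused blocks $B(-1)$ and $B(L-1)$ equal to $1$.

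**2. First-order form.** With $U_x=(u_{x-1},u_x)$, the equation $(J-z)u=\varphi$ becomes

$$U_{x+1}-T(x)U_x=F_x,\qquad T(x)=\begin{pmatrix}0&1\\-B(x)^{-1}B(x-1)^\dagger&B(x)^{-1}(z-A(x))\end{pmatrix}. \tag{B1}$$

Here $F_x=(0,B(x)^{-1}\varphi_x)$, and the boundary conditions are $U_0^{(1)}=U_L^{(2)}=0$. The matrix $T$ is invertible and piecewise rational.

Let $\mathcal M$ be the square matrix of this boundary value problem, allowing arbitrary $F_x$ and arbitrary boundary values. Eliminating the first components of $U$ leaves an equation $(J-z)u=f$, where $\|f\|$ is at most $2^{\rm poly}$ times the norm of the data. Since $\|G\|\le1/\eta$, we get $\|\mathcal M^{-1}\|\le2^{\rm poly}$.

Apply Lemma 4, with $m=2b$ and precision $p'$, on each rational piece of $T$. Replacing $T$ by $\tilde T$ gives a matrix $\tilde{\mathcal M}$ with $\|\tilde{\mathcal M}-\mathcal M\|\le2^{-p'}$. For $p'=p+\mathrm{poly}$, the two inverses differ negligibly, and $\|\tilde{\mathcal M}^{-1}\|\le2^{\rm poly}$.

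**3. Compression.** Refine the partition so that the requested site is an endpoint and the source occupies a single step. On a source-free interval $[s,e]$, Eq. (A1) telescopes to

$$V(e)^{-1}U_e-e^{w}V(s)^{-1}U_s=0,\qquad w=\Phi(e)-\Phi(s). \tag{B2}$$

On the source step, the right side is $V(e)^{-1}F_s$, and we may take $\Phi=0$. Multiply row $i$ by $e^{-w_i}$ whenever $\mathrm{Re}\,w_i>0$.

Together with the boundary conditions, these equations form a square system of polynomial size for the values at the endpoints. Its entries are bounded by $2^{\rm poly}$. They can be computed to any polynomial number of bits, since only exponentials of modulus at most one remain.

The inverse of this system is also bounded by $2^{\rm poly}$. To see this, let $\mathbf e_i$ be the $i$th basis vector.

- A unit right side in an unscaled row $i$ is produced by the source $F_{e-1}=V(e)\mathbf e_i$ in $\tilde{\mathcal M}$.
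- A unit right side in a scaled row $i$ is produced by $F_s=\tilde T(s)V(s)\mathbf e_i$.

These sources have norm at most $2^{\rm poly}$. Restricting the corresponding solutions of $\tilde{\mathcal M}$ to the endpoints gives a right inverse with the stated bound.

We may therefore round the entries to polynomially many bits and solve by exact Gaussian elimination. Doing so for each of the $b$ basis vectors at site $x'$ gives $G(x,x')$ to error $2^{-p}$. ∎
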